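\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\minimize}{\mathop{\mathrm{minimize}}}
\def\R{\mathbb{R}}
\def\nul{\mathrm{null}}
\def\nuli{\mathrm{nullity}}
\def\rank{\mathrm{rank}}
\def\sign{\mathrm{sign}}
\def\spa{\mathrm{span}}
\def\aff{\mathrm{aff}}
\def\inte{\mathrm{int}}
\def\dom{\mathrm{dom}}
\def\ran{\mathrm{ran}}
\def\hbeta{\hat{\beta}}
\def\ts{\tilde{s}}

\title{A Short Proof of Uniqueness in the Generalized Lasso Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{ali2019} proved that the generalized lasso has a unique solution almost
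surely, provided that the predictors and response have a joint density and the
nullity of the penalty matrix does not exceed the sample size. We give a
one-page proof of this theorem. It uses linear algebra, convexity of the
criterion, and the fact that a nonzero polynomial is nonzero almost everywhere;
it needs no subgradients, no duality, and no faces of polytopes. The argument
handles all responses and all positive tuning parameters at once. It also
applies to generalized linear model losses, where it removes the exceptional
set of responses from the original result.
\end{abstract}

\section{Introduction}

Given a response $y \in \R^n$, predictors $X \in \R^{n \times p}$, a penalty
matrix $D \in \R^{m \times p}$, and a tuning parameter $\lambda>0$, the
{\it generalized lasso} \citep{tibshirani2011} is the problem
\begin{equation}
\label{eq:genlasso}
\minimize_{\beta \in \R^p} \; \frac{1}{2}\|y-X\beta\|_2^2+\lambda\|D\beta\|_1.
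\end{equation}
If $\rank(X)<p$, the criterion is not strictly convex and there may be many
solutions. Theorem 1 of \citet{ali2019} says that this is exceptional. Namely,
fix $D$ and $\lambda$, and suppose that either $p \leq n$, or $p>n$ and
$\nuli(D) \leq n$. If $(X,y)$ has an absolutely continuous distribution on
$\R^{np+n}$, then \eqref{eq:genlasso} almost surely has exactly one solution.
Since $\nuli(D) \leq p$, the two cases amount to the single condition
$\nuli(D) \leq n$.

The purpose of this paper is to give a short proof. The idea is as follows. The
zeros of $D\hbeta$ confine a solution $\hbeta$ to a subspace, and on this
subspace the penalty agrees near $\hbeta$ with a linear function. If the
subspace had dimension greater than $n$, a generic $X$ would map the kernel of
that linear function onto $\R^n$. The kernel would then contain a point with
the same fit as $\hbeta$, and a small step toward it would lower the penalty
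without changing the loss. So the dimension is at most $n$, and a generic $X$
is injective on the subspace. This leaves finitely many solutions, and a finite
convex set has at most one point.

\subsection{Uniqueness in special cases}

To apply our Theorem \ref{thm:main}, one only has to compute $\nuli(D)$. In the
three examples below it equals $0$, $k+1$, and $r$, respectively.

\begin{corollary}
Let $X$ have a density on $\R^{np}$. With probability one, \eqref{eq:genlasso}
has exactly one solution for all $y \in \R^n$ and $\lambda>0$, when $D$ is:
\begin{enumerate}[(i)]
\item the identity (the lasso);
\item the difference matrix of order $k+1 \leq n$ (trend filtering, or the
  fused lasso if $k=0$);
\item the oriented edge incidence matrix of a graph with $r \leq n$ connected
  components (the graph fused lasso).
\end{enumerate}
\end{corollary}

\subsection{Related work}

The case $D=I$ is due to \citet{tibshirani2013}. For general $D$,
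\citet{ali2019} work with the boundary sets of optimal subgradients. These sets
need not be unique, so their proof calls on an invariance result that holds for
almost every $y$ \citep[Lemma 10]{tibshirani2012}. It then analyzes the
Karush--Kuhn--Tucker conditions under a notion of general position adapted to
$D$, and shows that this notion is generic.

The closest later work is geometric. Building on \citet{ewald2020},
\citet{schneider2022} characterized uniqueness for all $y$ when the penalty is
a polytope norm, and showed that it fails only on a null set of matrices $X$.
\citet[Section 6]{graczyk2026} extended this approach to polyhedral gauges. In
problem \eqref{eq:genlasso}, their criterion is that the row space of $X$ meet
no face of $D^T[-1,1]^m$ of dimension less than $\nuli(X)$.
\citet{everink2024} treat convex piecewise linear penalties and more general
losses. This line of work is the shortest earlier route to the theorem that we
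know of, and we do not claim uniqueness for every $y$ as a new result. The
route passes through subdifferentials and the faces of the dual polytope, and
then needs a measure estimate for the resulting criterion. Our proof replaces
all of this with one perturbation of a solution and one determinant. In
exchange, we prove only the sufficiency of our condition, whereas their
criterion is also necessary.

Several of our ingredients are borrowed. Lemma \ref{lem:basic} is standard. The
subspaces $L_s$ below are those of the cosparse model of \citet{nam2013}, and
injectivity of $X$ on them is the condition $(H_J)$ of \citet{vaiter2013}. The
subspaces $H_s$ appear in \citet{dupuis2023} as the direction spaces of faces
of $\{b : \|Db\|_1 \leq 1\}$, together with the observation
\eqref{eq:flat} that we use in the appendix. Perturbing a solution while
keeping its fit and signs is the classical way to show that $\ell_1$ minimizers
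are sparse \citep[Section 3.1]{foucart2013}. Our contribution is the short
argument that combines these ingredients, and we prove all that we use from
them.

\subsection{Notation and outline}

For a matrix $A$, we let $\nul(A)$ denote its null space and $\nuli(A)$ the
dimension of that space. The image of a subspace $V$ under $A$ is $AV$. The
{\it fit} of $\beta \in \R^p$ is $X\beta$, and its {\it sign vector} is
$\sign(D\beta) \in \{-1,0,1\}^m$, taken entrywise with $\sign(0)=0$.

Section \ref{sec:prelim} records basic facts, and Section \ref{sec:unique}
proves the main theorem. These two sections are the entire proof. Section
\ref{sec:glm} treats generalized linear models, with two auxiliary proofs left
to the appendix, and Section \ref{sec:discussion} closes with a discussion.

\section{Preliminaries}
\label{sec:prelim}

\begin{lemma}
\label{lem:basic}
For any $y,X,D$, and $\lambda>0$, the solutions of \eqref{eq:genlasso} form a
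nonempty convex set, and they all have the same fit.
\end{lemma}

\begin{proof}
The function $(z,w) \mapsto \frac{1}{2}\|y-z\|_2^2+\lambda\|w\|_1$ is
continuous and has bounded sublevel sets. It therefore attains its minimum over
the subspace $\{(X\beta,D\beta) : \beta \in \R^p\}$, so a solution exists. The
solution set is convex because the criterion is. If two solutions had different
fits, their midpoint would have a smaller criterion value, by strict convexity
of $z \mapsto \|y-z\|_2^2$.
\end{proof}

To each $s \in \{-1,0,1\}^m$ we attach two subspaces of $\R^p$, which depend on
$D$ but not on $X$, $y$, or $\lambda$:
$$
L_s=\{b : (Db)_i=0 \text{ whenever } s_i=0\}, \qquad
H_s=\{b \in L_s : s^TDb=0\}.
$$
Note that $L_0=\nul(D)$ and $\dim(H_s) \geq \dim(L_s)-1$. If $\beta$ has sign
vector $s$, then $\beta \in L_s$ and $\|D\beta\|_1=s^TD\beta$.

\section{Sufficient conditions for uniqueness}
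\label{sec:unique}

\subsection{A condition on ranks}

We ask that $X$ have the largest possible rank on each of these finitely many
subspaces:
\begin{equation}
\label{eq:rank}
\dim(XV)=\min\{n,\dim(V)\} \quad
\text{for all $V \in \{L_s,H_s\}$ and $s \in \{-1,0,1\}^m$}.
\end{equation}
In other words, $X$ is injective on $V$ if $\dim(V) \leq n$, and maps $V$ onto
$\R^n$ if $\dim(V) \geq n$.

\begin{lemma}
\label{lem:key}
If $\nuli(D) \leq n$ and $X$ satisfies \eqref{eq:rank}, then
\eqref{eq:genlasso} has exactly one solution for every $y \in \R^n$ and
$\lambda>0$.
\end{lemma}

\begin{proof}
Let $\hbeta$ be a solution, with sign vector $s$. We claim that
$\dim(L_s) \leq n$. Suppose not. Then $s \neq 0$, because $\dim(L_0) \leq n$,
and so $\|D\hbeta\|_1>0$. Also $\dim(H_s) \geq n$, so by \eqref{eq:rank} there
is $b \in H_s$ with $Xb=X\hbeta$. The point $\beta_t=(1-t)\hbeta+tb$ has the
same fit as $\hbeta$. For small $t>0$ it also has sign vector $s$: the zero
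entries of $D\hbeta$ stay zero since $b \in L_s$, and the others keep their
signs by continuity. As $s^TDb=0$, we get
$$
\|D\beta_t\|_1=s^TD\beta_t=(1-t)\|D\hbeta\|_1<\|D\hbeta\|_1.
$$
This contradicts the optimality of $\hbeta$, and proves the claim.

By the claim and \eqref{eq:rank}, $X$ is injective on $L_s$. All solutions have
the same fit, so no other solution has sign vector $s$. Hence there are at most
$3^m$ solutions. Being nonempty, convex, and finite, the solution set is a
single point.
\end{proof}

\subsection{Absolutely continuous predictor variables}

\begin{lemma}
\label{lem:generic}
For any $D$, condition \eqref{eq:rank} holds for Lebesgue almost every
$X \in \R^{n \times p}$.
\end{lemma}

\begin{proof}
It suffices to treat one subspace $V$. Put $k=\min\{n,\dim(V)\}$. We always
have $\dim(XV) \leq k$, so we may assume $k \geq 1$. Choose
$U \in \R^{p \times k}$ with orthonormal columns lying in $V$. The determinant
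of the first $k$ rows of $XU$ is a polynomial in the entries of $X$, and it
equals 1 when the first $k$ rows of $X$ are those of $U^T$. It is therefore
nonzero almost everywhere, and wherever it is nonzero,
$\dim(XV) \geq \rank(XU)=k$.
\end{proof}

The main result now follows.

\begin{theorem}
\label{thm:main}
Let $D$ satisfy $\nuli(D) \leq n$, which is automatic if $p \leq n$. If $X$ has
an absolutely continuous distribution on $\R^{np}$, then with probability one,
\eqref{eq:genlasso} has exactly one solution for all $y \in \R^n$ and all
$\lambda>0$. In particular, if $(X,y)$ has an absolutely continuous
distribution on $\R^{np+n}$, then the solution is almost surely unique.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{lem:key} and \ref{lem:generic}. For the last statement,
note that if $(X,y)$ has a density, then so does $X$.
\end{proof}

\begin{remark}
The assumption on $D$ cannot be weakened. If $\nuli(D)>n$, then every $X$
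annihilates some nonzero vector in $\nul(D)$, and adding this vector to a
solution gives another.
\end{remark}

\begin{remark}
The proof of Lemma \ref{lem:key} also shows that $\dim(L_s) \leq n$ at the
solution. For $D=I$, this is the familiar bound of $n$ on the number of nonzero
lasso coefficients. In the terms of \citet{graczyk2026}, it bounds the
complexity of the accessible patterns.
\end{remark}

\section{Smooth, strictly convex loss functions}
\label{sec:glm}

The squared loss entered our argument only through Lemma \ref{lem:basic} and
the fact that it is a function of the fit. We can thus recover the second
theorem of \citet{ali2019} as well. It concerns the problem
\begin{equation}
\label{eq:glm}
\minimize_{\beta \in \R^p} \; -y^TX\beta+\psi(X\beta)+\lambda\|D\beta\|_1.
\end{equation}
Throughout this section, $\psi$ is a closed proper convex function on $\R^n$
with $0 \in \inte(\dom(\psi))$. It is differentiable and strictly convex on
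$\inte(\dom(\psi))$, and $\|\nabla\psi\|_2 \to \infty$ along every sequence in
this set that converges to a boundary point. Logistic and Poisson regression
correspond to $\psi(z)=\sum_i \log(1+e^{z_i})$ and $\psi(z)=\sum_i e^{z_i}$.

\subsection{Basic facts}

Problem \eqref{eq:glm} need not have a solution. The existence condition of
\citet{ali2019} is
\begin{equation}
\label{eq:exist}
y \in \inte(\ran(\nabla\psi))+C, \quad \text{where }
C=\{v : X^Tv=D^Tu \text{ for some $u$ with } \|u\|_\infty \leq \lambda\}.
\end{equation}
The next lemma takes the place of Lemma \ref{lem:basic}. A direct proof is in
the appendix.

\begin{lemma}
\label{lem:basic_glm}
For any $y,X,D$, and $\lambda>0$, the solutions of \eqref{eq:glm} form a convex
set, and they all have the same fit. Under \eqref{eq:exist}, this set is
nonempty.
\end{lemma}

\subsection{Sufficient conditions for uniqueness}

One case of the original theorem is deterministic, and assumes that $X$ is in
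{\it $D$-general position}. We include this case for completeness. The appendix
recalls the definition and proves the following.

\begin{lemma}
\label{lem:gp}
Let $X$ be in $D$-general position, with $\nul(X) \cap \nul(D)=\{0\}$. If $s$
is the sign vector of a solution of \eqref{eq:glm}, for some $y$ and
$\lambda>0$, then $X$ is injective on $L_s$.
\end{lemma}

\begin{theorem}
\label{thm:glm}
Fix $D$, and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $X$ is in $D$-general position and $\nul(X) \cap \nul(D)=\{0\}$;
\item $X$ has an absolutely continuous distribution on $\R^{np}$ and
  $\nuli(D) \leq n$.
\end{enumerate}
Then, always in case (a) and with probability one in case (b), the following is
true for all $y \in \R^n$ and $\lambda>0$. Problem \eqref{eq:glm} has at most
one solution, and it has exactly one under \eqref{eq:exist}.
\end{theorem}

\begin{proof}
Let $s$ be the sign vector of a solution. In case (a), $X$ is injective on
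$L_s$ by Lemma \ref{lem:gp}. In case (b), we may assume \eqref{eq:rank} by
Lemma \ref{lem:generic}. The first paragraph of the proof of Lemma
\ref{lem:key} compares only points with equal fits, so it applies to
\eqref{eq:glm} unchanged, and again $X$ is injective on $L_s$. By Lemma
\ref{lem:basic_glm}, each sign vector now belongs to at most one solution. The
solution set is thus finite and convex, and it is nonempty under
\eqref{eq:exist}.
\end{proof}

\begin{remark}
Theorem 2 of \citet{ali2019} further requires $y$ to avoid an exceptional set
$\mathcal{N}$. They ask for a bound on the probability that a Bernoulli or
Poisson response falls in $\mathcal{N}$. Theorem \ref{thm:glm} shows that no
such bound is needed for uniqueness.
\end{remark}

\section{Discussion}
\label{sec:discussion}

Two choices keep the proof short. First, we index by the signs of a solution
rather than those of a subgradient, so that the penalty is locally linear and
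optimality can be tested along a single segment. Second, we never compare
solutions with different sign vectors: by convexity, it is enough to show that
there are finitely many solutions. The second choice is what makes an
invariance result, and with it an exceptional set of responses, unnecessary.

Our argument does not give the local stability results of \citet{ali2019},
which are of separate interest. Nor does it settle their questions on additive
trend filtering and varying-coefficient models, where the structure of $X$ can
force \eqref{eq:rank} to fail.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:basic_glm}}

Let $f$ be the criterion in \eqref{eq:glm}. It is convex and finite at 0, so
the solution set is convex and the fit of any solution lies in $\dom(\psi)$.

Suppose the fit $z=X\hbeta$ of a solution were a boundary point of
$\dom(\psi)$. We use Lemma 26.2 of \citet{rockafellar1970}: for $\psi$ as in
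Section \ref{sec:glm}, a boundary point $z$, and an interior point $a$ of its
domain, the derivative of $t \mapsto \psi(z+t(a-z))$ tends to $-\infty$ as
$t \downarrow 0$. Taking $a=0$, we see that the convex function
$$
\phi(t)=f\big((1-t)\hbeta\big)
=\psi\big((1-t)z\big)+(1-t)\big(\lambda\|D\hbeta\|_1-y^Tz\big)
$$
has $\phi'(t)<0$ for some $t \in (0,1)$. Then
$\phi(0) \geq \phi(t)-t\phi'(t)>\phi(t)$, contradicting optimality. So the fits
of all solutions lie in $\inte(\dom(\psi))$, where $\psi$ is strictly convex,
and the midpoint argument of Lemma \ref{lem:basic} shows that they coincide.

Now assume \eqref{eq:exist}, and write $y=\mu+v$ with
$\mu \in \inte(\ran(\nabla\psi))$, $X^Tv=D^Tu$, and
$\|u\|_\infty \leq \lambda$. Replacing $(\mu,v,u)$ by
$(\mu+\epsilon v,(1-\epsilon)v,(1-\epsilon)u)$ for a small $\epsilon>0$, we may
assume $\|u\|_\infty<\lambda$. We have $f(\beta)=F(X\beta,D\beta)$, where
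$$
F(z,w)=\psi(z)-\mu^Tz+\lambda\|w\|_1-u^Tw.
$$
Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. For a small $\delta>0$,
the $2n$ points $\mu \pm \delta e_i$ are all gradients of $\psi$. The
corresponding tangent planes lie below $\psi$, so there is a constant $c$ such
that $\psi(z) \geq \mu^Tz+\delta\|z\|_\infty-c$ for all $z$. Hence
$$
F(z,w) \geq \delta\|z\|_\infty+(\lambda-\|u\|_\infty)\|w\|_1-c.
$$
Thus $F$ has bounded sublevel sets. It is also lower semicontinuous and finite
at the origin, so it attains its minimum over the subspace
$\{(X\beta,D\beta) : \beta \in \R^p\}$. \hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:gp}}

In our notation, Definition 1 of \citet{ali2019} reads as follows. The matrix
$X$ is in $D$-general position if each $L_s$ has a basis matrix $U$ for which
$\ts=U^TD^Ts$ and the columns $Z_i$ of $Z=XU$ have this property: for all
distinct $i_1,\ldots,i_k$ with $k \leq n+1$ and $\ts_{i_1} \neq 0$,
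\begin{enumerate}[(i)]
\item $Z_{i_2} \notin \spa\{Z_{i_3},\ldots,Z_{i_k}\}$, if
  $\ts_{i_2}=\cdots=\ts_{i_k}=0$;
\item $Z_{i_1}/\ts_{i_1} \notin
  \aff\{Z_{i_j}/\ts_{i_j} : j \geq 2,\ \ts_{i_j} \neq 0\}
  +\spa\{Z_{i_j} : \ts_{i_j}=0\}$, otherwise.
\end{enumerate}

Let $\hbeta$ be a solution with sign vector $s$. If $s=0$, the conclusion is
the null space assumption. So let $s \neq 0$. Then $\ts \neq 0$, because
$\hbeta \in L_s$ and $s^TD\hbeta>0$. For $v \in L_s \cap \nul(X)$ and small
$|t|$, the point $\hbeta+tv$ has the same fit as $\hbeta$ and satisfies
$\|D(\hbeta+tv)\|_1=\|D\hbeta\|_1+t\,s^TDv$. Optimality forces $s^TDv=0$, that
is,
\begin{equation}
\label{eq:flat}
L_s \cap \nul(X) \subseteq H_s.
\end{equation}
Equivalently, $Zc=0$ implies $\ts^Tc=0$. Hence $\ts=Z^Tw$ for some $w \neq 0$.

Suppose $X$ is not injective on $L_s$, and choose $c \neq 0$ with $Zc=0$ whose
support $J$ is minimal. The columns $Z_j$, $j \in J$, span a space of dimension
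$|J|-1$, so $|J| \leq n+1$.

If $\ts$ vanishes on $J$, these columns are orthogonal to $w$, so in fact
$|J| \leq n$. Taking $\{i_2,\ldots,i_k\}=J$ and any $i_1$ with
$\ts_{i_1} \neq 0$ contradicts (i).

Otherwise, write $J=\{i_1,\ldots,i_k\}$ with $\ts_{i_1} \neq 0$, and scale $c$
so that $c_{i_1}\ts_{i_1}=-1$. The equation $Zc=0$ becomes
$$
\frac{Z_{i_1}}{\ts_{i_1}}
=\sum_{j \geq 2:\ \ts_{i_j} \neq 0} c_{i_j}\ts_{i_j}\,\frac{Z_{i_j}}{\ts_{i_j}}
+\sum_{j:\ \ts_{i_j}=0} c_{i_j}Z_{i_j}.
$$
Since $\ts^Tc=0$, the weights $c_{i_j}\ts_{i_j}$ in the first sum add up to 1.
In particular that sum is nonempty, and this contradicts (ii).
\hfill\qedsymbol

\end{document}
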